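\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\I}{{\bf 1}}
\newcommand{\gep}{\epsilon}
\newcommand{\gl}{\lambda}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\bs}{{\bf s}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ls}{\lesssim}
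\renewcommand{\i}{{\mathrm{i}}}
\renewcommand{\d}{\,{\mathrm{d}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Low lying zeros at almost all prime levels]{Moments of low lying
zeros of cuspidal newforms at almost all prime levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming GRH, we compute the moments of the one-level density of zeros
for weight $k$ newforms of prime level $N$, split by sign, as
$N\to\infty$ outside a set containing $O(Q^{1-\delta})$ of the primes up
to $Q$. They agree with those of $\SO({\rm even})$ and $\SO({\rm odd})$
whenever the supports of the Fourier transforms of the test functions
add up to less than $11/4$. For the $n$\textsuperscript{th} centered
moment we allow support up to $\max(\frac{11}{4n},\frac{20}{7n+4})$; the
largest support previously known at an individual level was $\frac2n$.
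The proof rests on a mean square estimate, over the level, for the
non-diagonal terms of the Petersson formula. As an application, at
almost every prime level more than two thirds of the even forms do not
vanish at the central point.
\end{abstract}

\maketitle

\section{Introduction}

Fix an even integer $k\ge2$. For a prime $N$ let $H_k^\ast(N)$ be the set
of holomorphic newforms of weight $k$ and level $N$, and let
$L(s,f)=\sum\gl_f(m)m^{-s}$ be normalized to have central point
$\frac12$. The sign $\gep_f=\pm1$ of the functional equation divides
$H_k^\ast(N)$ into the families $H_k^\pm(N)$, and
$\langle\,\cdot\,\rangle_\pm$ denotes the uniform average over
$H_k^\pm(N)$. Throughout the paper we assume GRH, by which we mean the
Riemann Hypothesis for Dirichlet $L$-functions, for the $L$-functions of
holomorphic and Maass newforms of any level and character, and for
$L(s,{\rm sym}^2f)$ with $f\in H_k^\ast(N)$.

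Let $\phi$ be an even Schwartz function whose Fourier transform
$\hphi(y)=\int\phi(x)e^{-2\pi\i xy}\d x$ has compact support. If
$\frac12+\i\gamma_f$ runs over the non-trivial zeros of $L(s,f)$, and
$e^{\i\theta_m}$ over the eigenvalues of $U\in\SO(M)$, put
\[
D(f;\phi)=\sum_{\gamma_f}\phi\Big(\frac{\log R}{2\pi}\gamma_f\Big),
\qquad
Z_\phi(U)=\sum_{m=1}^M\sum_{j\in\mathbb Z}
\phi\Big(\frac{M}{2\pi}(\theta_m+2\pi j)\Big),
\]
where $R=k^2N$. The conjectures of Katz and Sarnak \cite{KS} predict
that the moments of $D(f;\phi)$ over $H_k^+(N)$ and $H_k^-(N)$ have the
same limits as those of $Z_\phi$ over $\SO(M)$, with $M$ even and odd
respectively.

Suppose $\hphi$ is supported in $(-\sigma,\sigma)$. Under GRH, Iwaniec,
Luo and Sarnak \cite{ILS} proved the prediction for the mean with
$\sigma=2$. Hughes and Miller \cite{HM} proved it for the
$n$\textsuperscript{th} centered moment with $\sigma=\frac1{n-1}$, and
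Cohen et al.\ \cite{C+} reached $\sigma=\frac2n$. Larger supports are
known after a smooth average over the level. For the unsplit family
averaged over all levels, Baluyot, Chandee and Li \cite{BCL} obtained
$\sigma=4$ for the mean, and Chandee, Lee and Li \cite{CLL} obtained
$\sigma=\frac4n$ for the higher moments. For the split families averaged
over square-free levels, Chandee, Li and Milinovich \cite{CLM} obtained
$\sigma=3$ for the mean. These averages allow cancellation between
different levels, and the primes have density zero in them.

We go beyond $\frac2n$ at individual prime levels, for every $n$ and for
both signs, at the cost of a sparse set of exceptional levels.

\begin{thm}\label{thm:main}
Assume GRH. Let $n\ge1$, and let $\hphi_j$ be supported in
$[-\sigma_j,\sigma_j]$ for $1\le j\le n$. Suppose that either
\begin{enumerate}
\item[(a)] $\sigma_1+\dots+\sigma_n<\frac{11}4$, or
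\item[(b)] for some $m$, the sums $\sigma'=\sum_{j\le m}\sigma_j$ and
$\sigma''=\sum_{j>m}\sigma_j$ satisfy $\sigma'<2$ and
$3\sigma'+7\sigma''<12$.
\end{enumerate}
Then there are $\delta>0$ and a set $\mathcal N$ of primes, omitting
$O(Q^{1-\delta})$ of the primes up to $Q$, such that
\be\label{eq:main}
\lim_{\substack{N\to\infty\\N\in\mathcal N}}
\Big\langle\prod_{j=1}^nD(f;\phi_j)\Big\rangle_\pm
=\lim_{\substack{M\to\infty\\(-1)^M=\pm1}}
\E_{\SO(M)}\Big[\prod_{j=1}^nZ_{\phi_j}(U)\Big].
\ee
If $\sigma_1+\dots+\sigma_n<2$, we may take $\mathcal N$ to be the set of
all primes.
\end{thm}

The set $\mathcal N$ may depend on $k$ and the $\phi_j$. The last
assertion contains the agreement with random matrix theory proved in
\cite{HM,C+}, and allows unequal supports. For a single test function we
obtain

\begin{thm}\label{thm:centered}
Assume GRH, and let $\hphi$ be supported in $[-\sigma,\sigma]$ with
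\[
\sigma<\max\Big(\frac{11}{4n},\ \frac{20}{7n+4}\Big).
\]
As $N\to\infty$ through a set $\mathcal N$ as above,
$\langle(D(f;\phi)-\langle D(f;\phi)\rangle_\pm)^n\rangle_\pm$ tends to
the limiting $n$\textsuperscript{\rm th} centered moment of $Z_\phi$ over
$\SO({\rm even})$ or $\SO({\rm odd})$ respectively.
\end{thm}

\begin{cor}\label{cor:van}
Assume GRH and let $\eta>0$. There is a $\delta>0$ such that, for all but
$O(Q^{1-\delta})$ primes $N\le Q$, a proportion at least
$\frac{81}{121}-\eta$ of the $f\in H_k^+(N)$ have $L(\frac12,f)\ne0$, and
a proportion at least $\frac{117}{121}-\eta$ of the $f\in H_k^-(N)$ have
$L'(\frac12,f)\neq0$.
\end{cor}

The same test function with support $2$ gives $\frac9{16}$ and
$\frac{15}{16}$ in \cite{ILS}.

\begin{rek}
We do not prove \eqref{eq:main} for every prime once the total support
exceeds $2$. Nor do we reach total support $3$, which is the range in
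which we control the terms involving $\gep_f$. The restriction in (a)
comes from a fourth moment of Dirichlet polynomials in \S\ref{sec:A}.
\end{rek}

We organize the main terms using the ratios conjecture of Conrey, Farmer
and Zirnbauer \cite{CFZ}, from which zero statistics follow as in Conrey
and Snaith \cite{CS}. What we prove is that conjecture, integrated
against weights of restricted length (Theorem \ref{thm:ratios}). The
terms involving $\gep_f$ are expanded in Dirichlet characters as in
\cite{ILS,HM}, and then estimated by the large sieve. Through the
functional equation this also disposes of any sum containing a long
smooth variable. Heath-Brown's identity \cite{HB} leaves bilinear forms
in Kloosterman sums, and a Vandermonde factor lets us arrange that their
coefficients are small against Eisenstein series.

We estimate these bilinear forms in two ways. First, GRH bounds their
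twists by a character of the modulus. This is related to the change of
level in \cite{BCL}, to the twisted sums of Kloosterman sums of Blomer
and Mili\'cevi\'c \cite{BM}, and to the use of Poincar\'e series by
Grimmelt and Merikoski \cite{GM}. Second, we write the modulus as the
determinant of two lattice vectors and apply Cauchy's inequality, in the
manner of Friedlander and Iwaniec \cite{FI}. This bounds the correlation
with an arbitrary sequence in terms of a fourth moment of the twists of
that sequence. We apply the second estimate to a sequence built from the
error terms themselves, whose twists are controlled by the first.

In \S\ref{sec:prelim} we set up notation and state Theorem
\ref{thm:ratios}. It is proved in \S\S\ref{sec:root}--\ref{sec:bil}. We
make the comparison with random matrix theory in \S\ref{sec:RMT}, and
prove Corollary \ref{cor:van} in \S\ref{sec:van}.

\section{Number Theory Preliminaries}\label{sec:prelim}

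\subsection{Notation}

Throughout, $Q$ is large, $N$ is a prime in $(Q,2Q]$, and $\gep>0$ is a
small constant which is chosen last. We write $x\ls y$ for
$x\ll Q^{O(\gep)}y$. The constant in the exponent may depend on the
number of $L$-functions present but not on $\gep$. Terms which are
$O(Q^{-A})$ for every $A$ are called \emph{negligible} and are usually
omitted. In particular, variables in which an integrand decays rapidly
are tacitly truncated at $Q^\gep$. A function of $N$ is \emph{small on
average} if the sum of its absolute values over the primes in $(Q,2Q]$
is $\ls Q^{1-\delta}$, for some $\delta>0$ independent of $\gep$.

The symbol $\int_{(c)}$ includes the factor $(2\pi\i)^{-1}$, and
$e(x)=e^{2\pi\i x}$. The letter $W$ denotes a fixed smooth function of
compact support in $(0,\infty)$, not always the same one. We fix
\[
B=Q^\kappa,\qquad \tfrac38\le\kappa\le\tfrac37.
\]

We write $S(m,n;c)$ and $R(m,c)$ for the Kloosterman and Ramanujan sums.
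For $\chi$ modulo $q$ of conductor $r$, the Gauss sum
$G_\chi(m)=\sum_{a\bmod q}\chi(a)e(am/q)$ satisfies
$|G_\chi(1)|\le\sqrt r$ and $|G_\chi(m)|\le\sqrt{q(m,q)}$.

The letter $\psi$ always denotes a primitive character, of conductor
$r\ge1$, and for real $t$ we put $\fr=r(1+|t|)$. Gallagher's large sieve
\cite{Ga}, applied to dyadic ranges of $r$, gives for
$1\le\fR\le Q^{O(1)}$
\be\label{eq:LS}
\sum_\psi\int_{\fr\le\fR}\Big|\sum_{m\le Y}a_m\psi(m)m^{\i t}\Big|^2\d t
\ \ls\ (\fR^2+Y)\sum|a_m|^2.
\ee
We use GRH mainly through Littlewood's bound: if an $L$-function has
analytic conductor $Q^{O(1)}$, then $L(s)^{\pm1}\ll(Q|s|)^{o(1)}$ for
$\Re s\ge\frac12+\frac\gep2$, away from the poles (see
\cite[Ch.~5]{IK}).

\subsection{Ratios of $L$-functions}

Put $L_f(s)=L(\frac12+s,f)$, so that
\[
L_f(s)=\gep_f\cX(s)L_f(-s),\qquad
\cX(s)=\Big(\frac N{4\pi^2}\Big)^{-s}
\frac{\Gamma(\frac k2-s)}{\Gamma(\frac k2+s)}.
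\]
For an integer $1\le\ell\le Q^\gep$ and a tuple
$\bs=(s_1,\dots,s_a;s_1',\dots,s_{a'}')$ of bounded length, let
\[
\cR_f(\bs)=\gl_f(\ell)\prod_iL_f(s_i)\Big/\prod_jL_f(s_j').
\]
We call the $s_i$ numerator variables and the $s_j'$ denominator
variables. All estimates are uniform in $\ell$.

The functions $U_j=\sin((j+1)\vartheta)/\sin\vartheta$ are orthonormal
for the Sato--Tate measure $\mu_{ST}$. Let
$L_p(s)=\sum_jU_jp^{-j(1/2+s)}$, and let $\cR_p$ be obtained from $\cR_f$
by replacing $L_f$ with $L_p$ and $\gl_f(\ell)$ with $U_{v_p(\ell)}$.
Define
\[
A_p(j)=\int\cR_pU_j\d\mu_{ST},\qquad A(m;\bs)=\prod_pA_p(v_p(m)).
\]
If all real parts are at least $\sigma\ge\gep$, then
$A(m;\bs)\ls(m/\ell)^{-1/2-\sigma+\gep/2}$. Expanding $A_p(0)$ to second
order, and noting that the terms of odd order vanish for $p\nmid\ell$, we
find
\be\label{eq:Z}
A(1;\bs)=\cZ(\bs)\cA_\ell(\bs),\qquad
\cZ(\bs)=\frac{\prod_{i<j}\zeta(1+s_i+s_j)\prod_{i\le j}
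\zeta(1+s_i'+s_j')}{\prod_{i,j}\zeta(1+s_i+s_j')}.
\ee
Here $\cA_\ell$ is holomorphic and $O(\ell^{-1/4})$ when all real parts
are at least $-\frac15$. If $a=a'$ then $\cA_\ell({\bf0})=\I_{\ell=1}$.

Let $\bs^I$ be $\bs$ with $s_i$ replaced by $-s_i$ for $i\in I$, and let
$\omega_f=\Gamma(k-1)/((4\pi)^{k-1}(f,f))$ be the harmonic weight. For
$e\in\{0,1\}$ the error in the ratios conjecture is
\[
\cE^e(\bs)=\sum_{f\in H_k^\ast(N)}\omega_f\,\gep_f^e\,\cR_f(\bs)
-\sum_{\nu\equiv e\bmod2}\cM_\nu(\bs),\qquad
\cM_\nu(\bs)=\sum_{|I|=\nu}A(1;\bs^I)\prod_{i\in I}\cX(s_i).
\]

\begin{lem}\label{lem:E}
The functions $\cE^e$ have the following properties.
\begin{enumerate}
\item $\cE^e(s_1,s_2,\dots)=\cX(s_1)\cE^{1-e}(-s_1,s_2,\dots)$.
\item $\cE^e$ is holomorphic, and of polynomial growth on vertical
lines, for $|\Re s_i|<\frac15$ and $0<\Re s_j'<\frac15$. So is each
$\cM_\nu$, if also $\Re s_i>0$ for all $i$.
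\item If $s_1=s_1'$, then deleting both variables does not change
$\cE^e$.
\item If $|\bs|\ls1$ and all real parts lie in $[\sigma,\frac16]$ with
$\sigma\ge\gep$, then $\cM_\nu\ls Q^{-\nu\sigma}$ and $\cE^e\ls1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the functional equation and $\cX(s)\cX(-s)=1$. In
(2) the only possible poles are simple ones along $s_i=\pm s_j$. Each
$\cM_\nu$ is symmetric in the $s_i$, so it has no pole along $s_i=s_j$.
By (1), $\cE^e$ then has none along $s_i=-s_j$. In (3), the terms with
$1\in I$ contain the factor $1/\zeta(1)=0$. Part (4) follows from GRH and
\eqref{eq:Z}, using Cauchy's formula near $s_i=s_j$.
\end{proof}

\begin{defi}
A tuple $\bs$ is \emph{admissible} if $|\bs|\ls1$ and all its real parts
lie between $\gep$ and $O(\gep)$. It is \emph{separated} if also
$|s_i-s_j|\ge\gep$ for distinct numerator variables. A \emph{weight of
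length $X$} is a function $\Phi$, holomorphic for $\Re u\ge0$, such that
for every $A$
\[
\Phi(u)\ \ls_A\ (Q^{O(\gep)}X)^{\Re u}(1+|u|)^{-A}
\qquad(0\le\Re u\le A).
\]
We always take $1\le X\le Q^3$, and write $\bs+u$ for the tuple with $u$
added to every entry.
\end{defi}

\begin{thm}\label{thm:ratios}
Let $\bs$ be admissible, let $\Phi$ have length $X\le Q^\theta$, and put
$\mathcal I^e=\int_{(0)}\cE^e(\bs+u)\Phi(u)\d u$.
\begin{enumerate}
\item If $\theta<2$, there is a $\delta>0$ independent of $\gep$ with
$\mathcal I^0,\mathcal I^1\ls Q^{-\delta}$ for every $N$.
\item If $\theta<3$, then $\mathcal I^1$ is small on average.
\item If $\theta<\frac{11}4$, then $\mathcal I^0$ is small on average.
\item Let $\bs_1,\bs_2$ be separated, and let $\Phi_1,\Phi_2$ have
lengths $X_1,X_2$. Suppose $X_1X_2\le Q^\theta$ with $\theta<2+2\kappa$,
that $X_1\le Q^{2-\eta}$ with $\eta>0$ fixed, and that
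\[
{\rm(A)}\quad\kappa=\tfrac38,\ \ X_2\le Q^{9/8},\qquad\text{or}\qquad
{\rm(B)}\quad X_2\le Q^{3(1-\kappa)/2}.
\]
Then
$\int_{(0)}\int_{(0)}\cE^0\big((\bs_1+u_1)\cup(\bs_2+u_2)\big)
\Phi_1(u_1)\Phi_2(u_2)\d u_1\d u_2$ is small on average.
\end{enumerate}
\end{thm}

\begin{rek}\label{rek:N}
In the proof the weights do not depend on $N$. The theorem then extends
to weights $\Phi_N$ such that $\Phi_x$ and $x\partial_x\Phi_x$ are
weights, uniformly for real $x\in[Q,2Q]$, on writing
$\Phi_N=\Phi_Q+\int_Q^N\partial_x\Phi_x\d x$.
\end{rek}

\subsection{Ratio sequences and flat sequences}

For a function $F$ of one variable put
\[
\cC_YF(s)=\int_{(\gep)}F(s+v)Y^ve^{v^2}\frac{\d v}v,\qquad\cC=\cC_B.
\]
This truncates a Dirichlet series smoothly at length $Y$. The tail
$(1-\cC_Y)F$ is minus the same integral over a line to the left of $0$.
For a function of $\bs$, let $\cC^{(i)}$ be $\cC$ acting on the numerator
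variable $s_i$, and define
\[
F^\flat=\Delta^{-1}\,\cC^{(1)}\cdots\cC^{(a)}(\Delta F),\qquad
\Delta(\bs)=\prod_{i<j}(s_i-s_j).
\]

\begin{defi}
Let $\Phi$ have length $X$. For admissible $\bs$ we call
$\alpha_m=\int_{(0)}A(m;\bs+u)\Phi(u)\d u$ a \emph{ratio sequence}. For
separated $\bs$ we call $\alpha_m=\int_{(0)}A^\flat(m;\bs+u)\Phi(u)\d u$
a \emph{flat sequence}.
\end{defi}

In both cases $\alpha_m\ls m^{-1/2}$, and $\alpha_m$ is negligible
unless $m\ls X$. The point of the next lemma is that, for a flat
sequence, a pole costs only $\sqrt B$ rather than $\sqrt X$.

\begin{lem}\label{lem:twist}
Let $L(s,\pi)=\sum\gl(m)m^{-s}$ be $L(s+\i t,g)$ for a newform $g$, or
$L(s+\i t,\chi)$, or a product of two functions of the latter kind.
Suppose that its analytic conductor, $q$ and $d$ are at most $Q^{O(1)}$,
and that $d\mid q^\infty$. There is a $t_0\ls1$ such that, if $L(s,\pi)$
has $\nu$ poles with $|\Im s|\le t_0$, counted with multiplicity, then
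\[
\sum_{(m,q)=1}\alpha_{dm}\gl(m)\ \ls\ d^{-1/2}B^{\nu/2}
\]
for every flat sequence. If $\nu=0$ this also holds for ratio sequences.
\end{lem}

\begin{proof}
Let $p\nmid q\ell$, and let $a_1,a_2$ be the local parameters of $\pi$,
so that $|a_i|\le p^{1/4}$ and $|a_1a_2|\le1$. Suppose all real parts are
at least $\gep$. The Euler factor at $p$ of
\[
\cR_\pi(\bs)=\prod_iL(\tfrac12+s_i,\pi)\Big/\prod_jL(\tfrac12+s_j',\pi)
\]
is symmetric in $a_1,a_2$, so it equals
$\sum_{j,l}c_{j,l}\gl(p^j)(a_1a_2)^l$. The $c_{j,l}$ do not depend on
$\pi$ and are $\ll(j+l+1)^{O(1)}p^{-(j+2l)(1/2+\gep)}$. As
$A_p(j)=\sum_lc_{j,l}$, this Euler factor is
$\sum_jA_p(j)\gl(p^j)+O(p^{-1-2\gep})$. Hence
\[
\sum_{(m,q)=1}A(dm;\bs)\gl(m)=\cR_\pi(\bs)\,h(\bs),
\]
where $h$ is holomorphic and $\ls d^{-1/2}$ for real parts at least
$\gep$. For a ratio sequence we insert this on $\Re u=1$ and move to
$\Re u=0$. The residues at poles of height above $t_0$ are negligible.

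For a flat sequence, use $z_i=s_i+u+v_i$ as variables of integration,
starting from $\Re u=1$ and $\Re z_i=2$. Moving to $\Re u=0$ crosses no
pole. Then move each $z_i$ to $\Re z_i=\Re s_i+\gep$. This adds an
integral around the poles of $L(\frac12+z_i,\pi)$, which we take over the
boundary of their $\gep$-neighborhood. There $|B^{v_i}|\ls\sqrt B$, and
again poles of height above $t_0$ may be ignored. A term in which more
than $\nu$ variables go around the remaining poles vanishes. Indeed, if
the poles are simple, two variables take their residues at the same
pole, where $\Delta({\bf z})=0$; the case of a double pole follows by
continuity. The other terms are $\ls d^{-1/2}B^{\nu/2}$ by GRH.
\end{proof}

There are $\ls1$ integers $d\mid q^\infty$ below $Q^{O(1)}$. So for
$\chi$ modulo $q$ and $q,|t|\le Q^{O(1)}$,
\be\label{eq:gauss}
\sum_m\alpha_mG_\chi(m)m^{\i t}\ \ls\
\begin{cases}
\sqrt q&\text{if $\chi$ is non-principal or $|t|>t_0$,}\\
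\sqrt{qB}&\text{always, if $\alpha$ is flat.}
\end{cases}
\ee

\subsection{The Petersson formula}

Let $\alpha(f)=\sum\alpha_m\gl_f(m)$. The series
$\sum A(m;\bs)\gl_f(m)$ and $\cR_f(\bs)$ have the same Euler factors
except at $N$, where both are $1+O(1/N)$. So, with an error $\ls1/Q$,
$\alpha(f)$ is obtained from the formula defining $\alpha_m$ on replacing
$A(m;\cdot)$ by $\cR_f$.

\begin{lem}\label{lem:pet}
Let $\alpha,\beta$ be ratio sequences or flat sequences. With errors
$\ls Q^{-1/2}$,
\begin{align}
\sum_f\omega_f\alpha(f)\beta(f)&=\sum_m\alpha_m\beta_m
+2\pi\i^k\sum_{N\mid c}\sum_{m,n}\alpha_m\beta_n\frac{S(m,n;c)}c
J_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big),\label{eq:pet0}\\
\sum_f\omega_f\gep_f\alpha(f)&=\frac{2\pi}{\sqrt N}\sum_{N\nmid b}\sum_m
\alpha_m\frac{S(m,\overline N;b)}b
J_{k-1}\Big(\frac{4\pi\sqrt{m/N}}b\Big).\label{eq:pet1}
\end{align}
The terms with $b$ or $c$ above $Q^{100}$ may be omitted.
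\end{lem}

\begin{proof}
Apply the Petersson formula for the full space of cusp forms of level $N$
\cite[Prop.~2.1]{ILS}. By \cite[Prop.~2.6]{ILS}, each eigenform $g$ of
level one contributes $\rho_0(m)\rho_0(n)+\rho_1(m)\rho_1(n)$, where
\[
\rho_0(m)=c_0N^{-1/2}\gl_g(m),\qquad
\rho_1(m)=c_1\gl_g(m/N)+c_2N^{-1}\gl_g(m),\qquad c_i\ll1.
\]
By Lemma \ref{lem:twist} with $q=N$, these contribute $\ls1/Q$ to
\eqref{eq:pet0}. For \eqref{eq:pet1} use
$\gep_f\gl_f(m)=-\i^k\sqrt N\gl_f(Nm)$ \cite[(3.5)]{ILS}. The oldforms
now contribute $\ls Q^{-1/2}$. Moreover $S(Nm,1;Nb)$ equals
$-S(m,\overline N;b)$ if $N\nmid b$ and vanishes otherwise. The
truncation follows from Weil's bound and $J_{k-1}(x)\ll x$.
\end{proof}

\section{The Sign of the Functional Equation: Proof of Theorem
\ref{thm:ratios}(1) and (2)}\label{sec:root}

Let $\alpha$ be the ratio sequence attached to $\bs$ and $\Phi$. We may
assume $X\ge Q$, and we put $b_0=\sqrt{X/Q}$. In \eqref{eq:pet1} insert
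\be\label{eq:char}
S(m,\overline N;b)=\frac1{\varphi(b)}\sum_{\chi\bmod b}
\chi(N)G_\chi(1)G_\chi(m).
\ee
We also need the Mellin representation
\be\label{eq:J}
J_{k-1}(4\pi x)=\int_{(c)}\frac{\Gamma(\frac k2-w)}{\Gamma(\frac k2+w)}
(2\pi x)^{2w-1}\d w\qquad(\tfrac12<c<1).
\ee

\subsection{The non-principal characters}

Multiply $J_{k-1}(4\pi\sqrt x/b)$ by a smooth cutoff equal to $1$ for
$Q^{-2}\le x\ls X/Q$, and write the product as
$\int\omega_b(t)x^{\i t}\d t$. Then
\[
\omega_b(t)\ \ls\ \min(1,b_0/b)\,(1+|t|)^{-1},
\]
and $\omega_b(t)$ is negligible for $|t|>Q^2$. For $b\le b_0$ the bound
follows from \eqref{eq:J}, since the gamma quotient is $O(1/|w|)$ on
$\Re w=\frac12$. For $b>b_0$ it follows from $J_{k-1}(x)\ll x$ and
partial integration.

Replace $\chi(N)$ by $\psi(N)$, where $\psi$ induces $\chi$, and write
$b=rd$. By \eqref{eq:gauss}, the pair $(\psi,d)$ contributes
$\ls Q^{-1/2}r^{-1}d^{-3/2}\min(1,b_0/(rd))$. So we may drop the
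condition $N\nmid b$ with an error $\ls Q^{-1}$. The non-principal
characters then give
\be\label{eq:nonprin}
\frac1{\sqrt N}\int_{|t|\le Q^2}N^{-\i t}\sum_\psi z_\psi(t)\psi(N)\d t,
\qquad z_\psi(t)\ls\frac{\min(1,b_0/r)}{r(1+|t|)},
\ee
where $r\le Q^{100}$ and $z_\psi(t)$ does not depend on $N$. Trivially
\eqref{eq:nonprin} is $\ls\sqrt X/Q$. For $r\asymp r_0$ the dual large
sieve gives
\[
\sum_N\Big|\sum_{r\asymp r_0}z_\psi(t)\psi(N)\Big|^2
\ll(Q+r_0^2)\sum_{r\asymp r_0}|z_\psi(t)|^2
\ls\frac{Q+b_0^2}{(1+|t|)^2}.
\]
Hence the sum over $N$ of the absolute value of \eqref{eq:nonprin} is
$\ls\sqrt Q+\sqrt{X/Q}$.

\subsection{The principal characters}

Here $G_\chi(1)G_\chi(m)=\mu(b)R(m,b)$. Estimating trivially, we may sum
over all $b\ge1$ with an error $\ls Q^{-5/2}\sqrt X\le Q^{-1}$. By
\eqref{eq:J} the contribution is then
\be\label{eq:prin}
\int_{(1)}\Phi(u)\int_{(\frac{1+\gep}2)}\cX(w)\cG(u,w)\d w\d u,\qquad
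\cG=\sum_{m,b}\frac{A(m;\bs+u)}{m^{1/2-w}}
\frac{\mu(b)R(m,b)}{\varphi(b)b^{2w}}.
\ee
The Euler factors of $\cG$ are
\[
\cG_p=\Big(1+\frac{p^{-2w}}{p-1}\Big)A_p(0)
+(1-p^{-2w})\sum_{j\ge1}A_p(j)p^{j(w-1/2)}.
\]
Thus $\cG$ is $\prod_i\zeta(1+s_i+u-w)/\prod_j\zeta(1+s_j'+u-w)$ times a
product which converges absolutely, and is $\ls1$, for $\Re u\ge0$ and
$\gep\le\Re w\le\frac{1+\gep}2$. For $\Re w<\frac12$, the identity
\[
\frac{L_p(-w)}{L_p(w)}=p^{-2w}+(1-p^{-2w})(1-p^{-1})L_p(-w)
\]
shows that
\be\label{eq:local}
(1-p^{-1})\,\cG_p=\int\cR_p(\bs+u)\frac{L_p(-w)}{L_p(w)}\d\mu_{ST}.
\ee

By continuity we may assume that the $s_i$ are distinct. In
\eqref{eq:prin} move to $\Re u=0$. The new integral is $\ls Q^{-1/2}$,
because $\cX(w)\ll Q^{-1/2}|w|^{-1-\gep}$. We cross the poles
$u=w-s_i$, and in each residue we move to $\Re w=\Re s_i$. By
\eqref{eq:local}, the residue of $\cG$ at $w=s_i+u$ is
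$A(1;(\bs+u)^{\{i\}})$. (The Euler products converge absolutely when
$\Re w$ is small, positive, and less than the real parts of the other
variables. The identity extends by analytic continuation.) So
\eqref{eq:prin} equals $\int_{(0)}\cM_1(\bs+u)\Phi(u)\d u$, with an error
$\ls Q^{-1/2}$.

Finally, moving to $\Re u=\frac1{10}$ and using Lemma \ref{lem:E}(4)
gives
\be\label{eq:swaps}
\int_{(0)}\cM_\nu(\bs+u)\Phi(u)\d u\ \ls\ (X/Q^\nu)^{1/10}.
\ee
Using this for $\nu\ge3$ proves part (2), and part (1) for
$\mathcal I^1$.

For $\mathcal I^0$ in part (1), take $\beta_n=\I_{n=1}$ in
\eqref{eq:pet0}. The diagonal term is the integral of $\cM_0$, and
\eqref{eq:swaps} handles $\nu\ge2$. Expand $S(m,1;c)$ as in
\eqref{eq:char}, and use \eqref{eq:gauss} for the non-principal
characters and the trivial bound for the principal one. Each $c$
contributes $\ls\sqrt X/c$, for a total of $\ls\sqrt X/Q$. This proves
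part (1).

\subsection{Sums with a long smooth variable}

\begin{lem}\label{lem:typeI}
Let $\bs$ be admissible, let $\Phi$ have length $X\le Q^\theta$ with
$\theta<2+2\kappa$, and let $P$ be a polynomial of bounded degree with
coefficients $\ls1$. Then
\[
\int_{(0)}\Phi(u)\int_{(-\gep)}\cE^0(s_1+u+v,s_2+u,\dots;s_1'+u,\dots)
P(v)B^ve^{v^2}\frac{\d v}v\d u
\]
is small on average.
\end{lem}

\begin{proof}
Move to $\Re v=-\Re s_1-\gep$ and substitute $v=-s_1-y-2u$, so that
$\Re y=\gep$. By Lemma \ref{lem:E}(1), the factor $\cE^0$ becomes
$\cX(-y-u)\cE^1(y+u,s_2+u,\dots)$. Only $|y|\ls1$ matters. For each such
$y$,
\[
u\mapsto\Phi(u)\cX(-y-u)P(v)B^ve^{v^2}/v
\]
is a weight of length $XQ/B^2\le Q^{\theta+1-2\kappa}$, which depends on
$N$ as in Remark \ref{rek:N}. Since $\theta+1-2\kappa<3$, Theorem
\ref{thm:ratios}(2) applies.
\end{proof}

\section{Reduction to Bilinear Forms}\label{sec:red}

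\subsection{Part (4) implies part (3)}

Take $\kappa=\frac38$, and fix $\theta'$ with
$\max(2,\theta)<\theta'<\frac{11}4$. By Lemma \ref{lem:E}(2) and (3), we
may treat $\cE^0$ as a linear functional on formal products of symbols
$L(x)^{\pm1}$ and on their contour integrals.

First, for each denominator put $D=\cC(1/L)$ and use Heath-Brown's
identity
\[
\frac1L=\sum_{j=1}^8(-1)^{j-1}\binom8jL^{j-1}D^j+\frac1L(1-LD)^8.
\]
Here $1-LD=L\cdot(1-\cC)(1/L)$. In any term containing the last
expression, move to $\Re u=\frac1{10}$, and move its eight variables $v$
to $\Re v=-\frac1{10}$. By Lemma \ref{lem:E}(4) the term is
$\ls(X/B^8)^{1/10}\le Q^{-1/40}$.

Next, write each numerator as $L=\cC L+(1-\cC)L$. A term containing a
tail $(1-\cC)L$ is small on average by Lemma \ref{lem:typeI}, once the
other variables $v$ are fixed. In the remaining terms every factor is
$\cC(L^{\pm1})$.

Finally, write each $\cC$ as a sum of operators $\cC_Y-\cC_{Y/2}$, with
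$Y=B,B/2,\dots$, and one last operator $\cC_Y$ with $1\le Y<2$. All but
the last have entire kernels. Consider a term with parameters $Y_i$. If
$\prod Y_i>Q^{\theta'}$, move to $\Re u=\frac1{10}$, and move the
variables with entire kernels to $\Re v=-\frac1{10}$. The term is
$\ls Q^{(\theta-\theta')/10}$.

Otherwise fix $u$. Place factors in a second block, one at a time, until
the product $X_2$ of their $Y_i$ reaches $Q^{3/4}$ or no factor is left.
The other factors form the first block, with product $X_1$. Then
$X_2\le Q^{9/8}$ and $X_1\le Q^{\theta'-3/4}$. Within each block, fix the
differences of the variables $v_i$, choosing their real parts so that the
resulting tuple is separated. The product of the kernels is then a
weight of length $X_1$ or $X_2$ in the remaining variable. (An empty
block is given a weight of length $1$ and integral $1$.) So the term is
small on average by case (A) of part (4).

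\subsection{Removing the main terms}\label{sec:flat}

We now begin the proof of part (4). In both cases (A) and (B),
\be\label{eq:BX}
B^2X_2\le Q^{15/8}.
\ee
We have
\[
F-F^\flat=\sum_i\Delta^{-1}\cC^{(1)}\cdots\cC^{(i-1)}(1-\cC^{(i)})
(\Delta F).
\]
Fix $u_2-u_1$ and all the variables $v$ except the one belonging to
$1-\cC^{(i)}$. Lemma \ref{lem:typeI} then shows that we may apply
$\flat$ to $\cE^0$ in each of the two blocks, with an error that is small
on average.

After this the terms $\cM_\nu$ with $\nu\ge2$ are small. To see this,
move to $\Re u_2=\frac1{10}$, which costs $X_2^{1/10}$, and consider a
single set $I$. Move the numerator variables of the first block that lie
in $I$ to real part $\frac1{10}$, at a cost of $B^{1/10}$ each. No pole
of $\cZ$ is crossed. The poles between two variables of the same block
are canceled by $\Delta$, and every variable of the second block has
real part at least $\frac1{10}+\gep$. Each of the $\nu$ factors $\cX$ is
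now $\ls Q^{-1/10}$. By \eqref{eq:BX} the term is
$\ls(X_2(B/Q)^\nu)^{1/10}\le Q^{-1/80}$.

Let $\alpha$ and $\beta$ be the flat sequences of the two blocks, with
the factor $\gl_f(\ell)$ assigned to the second. By Parseval's identity
at each prime, the contribution of $\cM_0$ is $\sum_m\alpha_m\beta_m$.
So it remains to prove that \emph{the sum over $c$ in \eqref{eq:pet0} is
small on average}.

\section{Bilinear Forms in Kloosterman Sums: Proof of Theorem
\ref{thm:ratios}(4)}\label{sec:bil}

\subsection{Passing to lattices}

Let $\Lambda$ run over the lattices in $\mathbb C$ of covolume one, and
put $\det(v,w)=\Im(\overline vw)$. Unless we say otherwise, $v$ and $w$
are primitive vectors of $\Lambda$. Choose $v^\ast\in\Lambda$ with
$\det(v,v^\ast)=1$ and put
\[
z_v=v^\ast/v=x_v+\i|v|^{-2},\qquad\vartheta_v=\arg v.
\]
The number $x_v$ is well defined modulo $1$. Normalize the invariant
measure by the unfolding formula
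\be\label{eq:unfold}
\int\sum_vF(v)\d\Lambda=\int_{\mathbb C}\int_0^1F\d x_v\d^2v,
\ee
and write $\|F\|_\Lambda^2=\sum_v|F(v)|^2$ and
$\|F\|^2=\int\|F\|^2_\Lambda\d\Lambda$. The functions
\[
e_m[\Psi](v)=m^{-1/2}\Psi(m/|v|^2)\,e(mx_v)\,e^{-\i k\vartheta_v}
\qquad(m\ge1)
\]
are orthogonal, with $\|e_m[\Psi]\|^2=\pi\int|\Psi(y)|^2y^{-2}\d y$.

Let $\Psi_1(y)=y^{k/2}e^{-2\pi y}$, and fix a real
$\Psi_2\in C_c^\infty(0,\infty)$ with
$\pi\int\Psi_1\Psi_2y^{-2}\d y=1$. For $c\ge1$,
\be\label{eq:geom}
\int\sum_{\det(v,w)=c}e_m[\Psi_1](v)\overline{e_n[\Psi_2](w)}\d\Lambda
=2\pi\i^k\frac{S(m,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big).
\ee
Indeed, the vectors $v$ are $w(d-cz_w)$ with $(d,c)=1$. Their sum is
$m^{(k-1)/2}w^{-k}$ times the part with lower left entry $c$ of the
$m$\textsuperscript{th} classical Poincar\'e series at $z_w$. Unfolding
in $w$ extracts its $n$\textsuperscript{th} Fourier coefficient (see
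\cite[\S14.2]{IK}).

Insert \eqref{eq:geom} in \eqref{eq:pet0}, and make smooth dyadic
decompositions $m\asymp M_1\ls X_1$, $n\asymp M_2\ls X_2$ and
$c\asymp C$, with $Q\ll C\ll Q^{100}$. Also cut $\Psi_1$ into pieces
$\Psi$ supported on $y\asymp1/H$; these satisfy $y^j\Psi^{(j)}\ll_j1/H$.
The ranges $H<Q^{-\gep}$ and $H>Q^{1000}$ may be discarded trivially. We
are left with $\ls1$ sequences
\[
K(c)=W(c/C)\int\sum_{\det(v,w)=c}F(v)\overline{G(w)}\d\Lambda,
\]
where
\[
F=\sum_m\alpha_mW(m/M_1)e_m[\Psi],\qquad
G=\sum_n\overline{\beta_n}W(n/M_2)e_n[\Psi_2].
\]
We must show that $\sum_{N\mid c}K(c)$ is small on average.

Here $|v|^2\asymp Y:=HM_1$ and $|w|^2\asymp M_2$, while $\|F\|^2\ls1/H$
and $\|G\|\ls1$. Put $Z=\sqrt{YM_2}/C$. Unless $K$ vanishes identically,
\be\label{eq:sizes}
Z\gg1,\qquad Z^2C^2=YM_2\ls HQ^\theta,\qquad Y\gg Q^2/M_2\ge B^2,
\ee
the last by \eqref{eq:BX}. For any sequence $\gamma(c)$ we write
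\[
\gamma_d(\psi,t)=\sum_c\gamma(dc)\psi(c)c^{\i t},\qquad
\|\gamma\|^2=\sum_c|\gamma(c)|^2.
\]

\subsection{Twisting by characters of the modulus}

Let $r\mid q$ and $T\ge1$. For a function $F_0$ of $(\Lambda,v)$ and a
primitive class $x\in\Lambda/q\Lambda$, put
\[
PF_0(x)=\sideset{}{^\ast}\sum_{b\bmod q}\psi(b)\sum_{v\equiv bx}F_0(v),
\qquad\|PF_0\|^2=\int\frac1{\varphi(q)}\sum_x|PF_0(x)|^2\d\Lambda,
\]
and
\[
\cV(F_0)=\frac1T\sum_{|j|\le T}\|P(F_0e^{\i j\vartheta})\|^2.
\]
The pairs $(\Lambda,x)$ are parametrized by
$\Gamma_1(q)\backslash{\rm SL}_2(\mathbb R)$. Thus $PF_0$ is a Poincar\'e
series for $\Gamma_0(q)$ with nebentypus $\psi^{\pm1}$, and $\|PF_0\|$ is
its $L^2$ norm.

If $F_0$ is supported on $|v|^2\asymp Y_0$, then
\be\label{eq:triv}
\cV(F_0)\ll\Big(1+\frac{Y_0}{qT}\Big)\|F_0\|^2.
\ee
To see this, majorize the sum over $j$ by a weight whose Fourier
transform has compact support, and open the square. Only pairs $v,v'$
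with $q\mid\det(v,v')$ and angle $O(1/T)$ remain. Given $v$, the
determinant is $O(Y_0/T)$, and each of its values allows $O(1)$ vectors
$v'$.

\begin{lem}\label{lem:V}
Let $q,T,|t|\le Q^{O(1)}$. Then $\cV(F|v|^{\i t})$ and
$\cV(\overline G|w|^{\i t})$ are $\ls1+E/(qT)$, where $E=B^2$ if $r=1$
and $|t|\ls1$, and $E=B$ otherwise.
\end{lem}

\begin{proof}
We treat $F$; the proof for $\overline G$ is the same after conjugating.
Let $T_m$ be the unitarily normalized Hecke operators of level $q$, and
put $P_{m,j}=P(e_m[\Psi y^{-\i t/2}]e^{\i j\vartheta})$. Comparing the
$m$\textsuperscript{th} Fourier coefficient of an automorphic function
with the first coefficient of its image under $T_m$ gives
$P_{m,j}=T_m^\ast P_{1,j}$ for all $m$. Hence
\[
P(F|v|^{\i t}e^{\i j\vartheta})=\sum_{d\mid q^\infty}T_d^\ast
\sum_{(m,q)=1}\alpha_{dm}W(dm/M_1)(dm)^{\i t/2}\,T_m^\ast P_{1,j}.
\]
For $T_d$ we use the trivial bound $\|T_d\|\le\sqrt d$.

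Decompose $P_{1,j}$ spectrally. It is orthogonal to the constants. It is
smooth on a scale $Q^{-O(1)}$, so only spectral parameters of size
$Q^{O(1)}$ matter. Remove $W$ by Mellin inversion and apply Lemma
\ref{lem:twist}. On each cusp form the inner sum acts as a scalar
$\ls d^{-1/2}$. The same is true on the Eisenstein series with
eigenvalues $\gl(p)=\chi_1(p)p^{\i\tau}+\chi_2(p)p^{-\i\tau}$, unless
some $\chi_i$ is principal and $\tau$ lies in one of two intervals of
length $\ls1$ centered at $\pm t/2$. On this exceptional part the scalar
is $\ls(E/d)^{1/2}$, since two poles occur only if $r=1$ and $|t|\ls1$.
Writing $\Pi$ for the projection on the exceptional part, we get
\[
\cV(F|v|^{\i t})\ \ls\ \frac1T\sum_{|j|\le T}
\big(\|P_{1,j}\|^2+E\|\Pi P_{1,j}\|^2\big).
\]
The first term is $\ll(1+H/(qT))/H\ls1$, by \eqref{eq:triv}.

For the second we use an amplifier. Let $Y_0$ be a large fixed power of
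$Q$. The nebentypus determines the exceptional pairs $\chi_1,\chi_2$, so
we may cut the exceptional part into $\ls1$ pieces in which $\tau$ varies
by at most $(\log Y_0)^{-5}$. Let $\Pi_0$ project on one piece, and let
$\gl_0$ be a system of eigenvalues in it. Throughout the piece,
\[
\Big|\sum_{Y_0<p\le2Y_0}\overline{\gl_0(p)}\gl(p)\Big|
\gg Y_0(\log Y_0)^{-3}.
\]
It suffices to check this for $\gl=\gl_0$. There it follows from the
prime number theorem under GRH; when both characters are principal one
uses $\int_1^2\cos^2(\tau\log(xY_0))\d x\gg(\log Y_0)^{-2}$. Now apply
\eqref{eq:triv} to $\sum_p\overline{\gl_0(p)}e_p[\Psi y^{-\i t/2}]$. This
gives
\[
\frac1T\sum_{|j|\le T}\|\Pi_0P_{1,j}\|^2\ \ls\
\frac1{Y_0^2}\Big(1+\frac{HY_0}{qT}\Big)\frac{Y_0}H\ \ll\ \frac1{qT}.
\qedhere
\]
\end{proof}

\begin{lem}\label{lem:K}
There is a $t_1\ls1$ such that, for $d,\fr\le Q^{O(1)}$,
\[
K_d(\psi,t)\ \ls\ \sqrt\fr\Big(1+\frac E{d\fr}\Big),\qquad
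E=\begin{cases}B^2&\text{if $r=1$ and $|t|\le t_1$,}\\
B&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Put $q=dr$ and $\psi_d(c)=\I_{d\mid c}\psi(c/d)$. We have
$\det(v,w)=|v||w|\sin\vartheta$ with $\vartheta=\vartheta_w-\vartheta_v$,
and $\sin\vartheta\asymp1/Z$ on the support. After Mellin inversion of
$W(c/C)$, which moves $t$ by at most $Q^\gep$, we must bound
\[
\int\sum_{v,w}F(v)|v|^{\i t}\,\overline{G(w)}|w|^{\i t}\,
\psi_d(\det(v,w))\,(\sin\vartheta)^{\i t}W(Z\sin\vartheta)\d\Lambda.
\]
Expand the function of $\vartheta$ in a Fourier series. By the second
derivative test its coefficients are $\ll Z^{-1}(1+|t|)^{-1/2}$. They are
negligible beyond $T=Q^\gep Z(1+|t|)$.

The coefficients of $\psi_d$ in the additive characters modulo $q$ are at
most $\sqrt r/q$ in absolute value. The matrix $e(a\det(x,x')/q)$ on
$(\mathbb Z/q\mathbb Z)^2$ has norm $q\cdot(a,q)$. So the matrix
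$\psi_d(\det(x,x'))$ has norm $\ls q\sqrt r$. As
$\psi_d(bc)=\psi(b)\psi_d(c)$ for $(b,q)=1$, for any $F_0,G_0$ we have
\[
\sum_{v,w}F_0(v)G_0(w)\psi_d(\det(v,w))
=\frac1{\varphi(q)^2}\sum_{x,x'}PF_0(x)PG_0(x')\psi_d(\det(x,x')),
\]
and the integral of this over $\Lambda$ is
$\ls\sqrt r\,\|PF_0\|\|PG_0\|$. Summing over the Fourier coefficients
gives the bound
\[
\ls\ \frac{T\sqrt r}{Z\sqrt{1+|t|}}\,
\cV(F|v|^{\i t})^{1/2}\,\cV(\overline G|w|^{\i t})^{1/2}.
\]
Lemma \ref{lem:V} completes the proof.
\end{proof}

\subsection{Correlation with an arbitrary sequence}

We first control the lattices that have a short vector.

\begin{lem}\label{lem:cusp}
We have $\int\|F\|_\Lambda^4\d\Lambda\ls H^{-2}$.
\end{lem}

\begin{proof}
Let $v_0$ be a shortest vector of $\Lambda$, and put $y=|v_0|^{-2}\gg1$
and $q_0=\sqrt{Y/y}$. For $v$ in the support of $F$, write
$\pm v_0=qv^\ast-av$, where $q=|\det(v,v_0)|$ and $(a,q)=1$. Then
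$1\le q\ll q_0$, so $y\ll Y$. Also
\[
|z_v-a/q|=\frac{|v_0|}{q|v|}\ll\frac{q_0}{qY}.
\]
The vectors $v$ with given $q$ and given $a$ modulo $q$ lie on two lines,
with spacing at least $q|v_0|$. So there are $O(yq_0/q)$ of them.

By Mellin inversion in $m$, followed by Cauchy's inequality and
Plancherel's theorem,
\[
|F(v)|^2\ \ls\ \frac1{HY}\int_{|t|\ls q_0/q}
\Big|\sum_m\alpha_mm^{\i t}e(am/q)\Big|^2\d t.
\]
By orthogonality of characters and \eqref{eq:gauss}, the sum of the
integrand over $a$ is $\ls q+B\,\I_{|t|\le t_0}$. Hence
\[
\|F\|^2_\Lambda\ \ls\ \frac1{HY}\sum_{q\ll q_0}\frac{yq_0}q(q_0+B)
\ \ls\ \frac1H\big(1+B\sqrt{y/Y}\big).
\]
The lattices with $y>y_0$ have measure $O(1/y_0)$, and $Y\gg B^2$. The
lemma follows.
\end{proof}

\begin{lem}\label{lem:II}
Let $\gamma$ be supported on $c\asymp C$, with
$\|\gamma\|\le Q^{O(1)}$. Then
\[
\Big|\sum_c\gamma(c)K(c)\Big|^4\ \ls\ \frac1{H^2}
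\Big(\Big(1+\frac Y{M_2}\Big)\|\gamma\|^4+Z\,\cT(\gamma)\Big),
\]
where
\[
\cT(\gamma)=\sum_d\sum_\psi\int_{d\fr\ls M_2}
\frac d\fr\,|\gamma_d(\psi,t)|^4\d t.
\]
\end{lem}

\begin{proof}
The factor $W(c/C)$ in $K$ may be removed by Mellin inversion. For
$|w|^2\asymp|w'|^2\asymp M_2$ put
\[
\Gamma(w,w')=\sum_{v\in\Lambda}e^{-|v|^2/Y}\gamma(\det(v,w))
\overline{\gamma(\det(v,w'))},
\]
where now $v$ need not be primitive. Let
$\mathcal S=\int\sum_{w'\ne\pm w}|\Gamma(w,w')|^2\d\Lambda$. The vectors
with a given value of $\det(v,w)$ are spaced $|w|$ apart on a line, so
\[
\Gamma(w,\pm w)\ll\Gamma_0:=(1+\sqrt{Y/M_2})\|\gamma\|^2.
\]
Apply Cauchy's inequality in $v$, then in $(w,w')$, and then H\"older's
inequality in $\Lambda$. This gives
\[
\sum_c\gamma(c)K(c)\ \ll\ \|F\|\|G\|\Gamma_0^{1/2}
+\Big(\int\|F\|_\Lambda^4\d\Lambda\Big)^{1/4}\|G\|\,\mathcal S^{1/4}.
\]
By Lemma \ref{lem:cusp}, it suffices to show $\mathcal S\ls Z\cT(\gamma)$.

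Write $w'=xw+hw^\ast$, where $(x,h)=1$ and $0<|h|\ll M_2$, and put
$\xi=\Re(w'/w)=x+hx_w\ll1$. By \eqref{eq:unfold},
\be\label{eq:S}
\mathcal S\le\int_{|w|^2\asymp M_2}\sum_{0<|h|\ll M_2}\frac1{|h|}\
\sideset{}{^\ast}\sum_{x\bmod h}\int_{\xi\ll1}|\Gamma|^2\d\xi\d^2w.
\ee
The map $v\mapsto(c,c')=(\det(v,w),\det(v,w'))$ is a bijection from
$\Lambda$ to the pairs with $c'\equiv xc\bmod h$, and
\[
|v|^2=\frac{c^2}{|w|^2}+\frac{|w|^2(c'-c\xi)^2}{h^2}.
\]
Put $h_0=M_2/Z$ and $T_h=1+h_0/|h|$. As a function of $\xi-c'/c$, the
weight $e^{-|v|^2/Y}$ is a Gaussian of width $\asymp|h|/h_0$.

If $T_h\le Q^\gep$, we separate $c$ and $c'$ by Mellin inversion, at a
cost $\ls1$. Otherwise only $\xi\asymp1$ matters. We then regard the
weight as a function of $\log c$, $\log c'$ and $\log(c'/(c\xi))$, cut
off smoothly to bounded intervals. Its Fourier transform is
$\ll_AT_h^{-1}(1+|\tau|+|\tau'|+|t|/T_h)^{-A}$, where $t$ is dual to the
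third variable. After Fourier inversion $\xi$ appears only through
$\xi^{-\i t}$, and we apply Plancherel's theorem in $\log\xi$. In both
cases
\[
\int|\Gamma|^2\d\xi\ \ls\ \frac1{T_h^2}
\iint_{\substack{|t|\ls T_h\\|t-t'|\ls1}}
\Big|\sum_{c'\equiv xc\bmod h}\gamma(c)c^{\i t}\,
\overline{\gamma(c')c'^{\,\i t'}}\Big|^2\d t\d t'.
\]

Take $h>0$ by symmetry. Split the inner sum according to
$d=(c,h)=(c',h)$, and detect the remaining congruence with characters
$\chi$ modulo $h/d$. Summing the square over $x$ gives
\[
\ls\ \sum_{d\mid h}\frac{d^2}h\sum_{\chi\bmod h/d}
|\gamma_d(\chi,t)\gamma_d(\chi,t')|^2.
\]
If $\psi$ induces $\chi$, M\"obius inversion bounds $|\gamma_d(\chi,t)|$
by the sum of the $|\gamma_{dd'}(\psi,t)|$ with $dd'r\mid h$. So
\eqref{eq:S} gives
\[
\mathcal S\ \ls\ \sum_{h\ll M_2}\frac{M_2}{(h+h_0)^2}
\sum_{\substack{d,\psi\\dr\mid h}}d^2
\int_{|t|\ls T_h}|\gamma_d(\psi,t)|^4\d t.
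\]
For given $d,\psi,t$, the sum of $(h+h_0)^{-2}$ over the multiples $h$ of
$dr$ with $1+|t|\ls T_h$ is $\ls1/(h_0d\fr)$. It is empty unless
$d\fr\ls M_2$. As $M_2/h_0=Z$, this proves the lemma.
\end{proof}

We shall use twice the following remark: if $|z|\ls x+y$ with $x,y\ge0$,
then
\be\label{eq:24}
|z|^4\ls x^2|z|^2+y^4.
\ee

\subsection{Case (A)}\label{sec:A}

Here $B=Q^{3/8}$, $\theta<\frac{11}4$ and $M_2\ls Q^{9/8}$. For all
positive integers $n$ and $q$ put
\[
\Sigma(n)=\sum_{n\mid c}K(c),\qquad
\Sigma^\ast(q)=\sum_cK(c)\frac{R(c,q)}q
=\sum_{e\mid q}\frac{\mu(e)}e\Sigma(q/e).
\]
By Lemma \ref{lem:K}, $\Sigma(q)$ and $\Sigma^\ast(q)$ are $\ls1+B^2/q$.
Let $a_n=W(n/Q)\overline{\Sigma(n)}\ls1$, where $W\ge\I_{[1,2]}$. By
Cauchy's inequality it suffices to show that
\be\label{eq:U}
\sum_nW(n/Q)|\Sigma(n)|^2=\sum_e\frac1e\sum_qa_{eq}\Sigma^\ast(q)
\ \ls\ Q^{1-\delta}
\ee
for some small $\delta>0$. The terms with $e>Q^\delta$ contribute
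$\ls Q^{1-\delta}+B^2$. For $e\le Q^\delta$, the sum over $q$ is
$\sum\gamma(c)K(c)$, where
\[
\gamma(c)=W(c/C)\sum_qa_{eq}\frac{R(c,q)}q
=W(c/C)\sum_{e'}\frac{\mu(e')}{e'}\sum_{q\mid c}a_{ee'q}\ \ls\ 1
\]
and $W(c/C)=1$ on the support of $K$.

To bound $\cT(\gamma)$, put
\[
D_g(\psi,t)=\sum_qa_{gq}\psi(q)q^{-1/2+\i t},\qquad
\Omega(g,\fR)=\frac1\fR\sum_\psi\int_{\fr\le\fR}|D_g(\psi,t)|^4\d t.
\]
Sorting $q$ by $g=(q,d)$, we have for any finitely supported sequence
$b_q$
\[
\sum_c\frac{\psi(c)}{c^s}\sum_{q\mid dc}b_q
=L(s,\psi)\sum_{gg'\mid d}\frac{\mu(g')\psi(g')}{g'^s}
\sum_q\frac{b_{gg'q}\psi(q)}{q^s}.
\]
Apply Mellin inversion and move to $\Re s=\frac12$, where GRH gives
$L(s,\psi)\ls1$. Apart from a residue, we find
\[
\gamma_d(\psi,t)\ \ls\ \sqrt{C/d}\,\sum_{g\mid d}\sum_{e'\ll Q}\frac1{e'}
\int_{|t'-t|\le Q^\gep}|D_{ee'g}(\psi,t')|\d t'.
\]
The mean value of $c\mapsto R(dc,q)$ is $\varphi(q)\I_{q\mid d}$. So the
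residue is $\ls C/d$, and it occurs only if $\fr\ls1$ and
$d\gg Q^{1-\delta}$. H\"older's inequality now gives
\be\label{eq:TA}
\cT(\gamma)\ \ls\ C^2\max_{g,\ 1\le\fR\ls M_2}\Omega(g,\fR)
+C^4Q^{-2+2\delta}.
\ee

We claim that $\Omega(g,\fR)\ls HQ^{5/4}$ in this range. Applying
\eqref{eq:LS} to $D_g^2$ gives
\[
\Omega(g,\fR)\ls\fR+Q^2/(g^2\fR).
\]
As $1\ls H$, this proves the claim if $g^2\fR\ge Q^{3/4}$. Otherwise we
use the definition of $a_n$:
\[
\overline{D_g(\psi,t)}=\sum_{b\ll C/Q}\sum_qK(gbq)\overline\psi(q)
q^{-1/2-\i t}W(gq/Q).
\]
By \eqref{eq:sizes}, $C/Q\ls\sqrt HB$. Lemma \ref{lem:K} with $d=gb$
therefore gives
\[
D_g(\psi,t)\ \ls\ \sqrt{g/Q}\,
\big(B\sqrt{H\fr}+B^2g^{-1}\I_{\fr\ls1}\big).
\]
By \eqref{eq:24}, and \eqref{eq:LS} applied to $D_g$,
\[
\Omega(g,\fR)\ \ls\ \frac{gB^2H}Q\Big(\fR^2+\frac Qg\Big)+\frac{B^8}{Q^2}
\ \ls\ HQ^{5/4},
\]
since now $g\fR^2\le Q^{3/2}$. This proves the claim.

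We have $\|\gamma\|^2\ls C$. Lemma \ref{lem:II}, \eqref{eq:TA} and
\eqref{eq:sizes} yield
\[
\Big|\sum_c\gamma(c)K(c)\Big|^4\ \ls\
X_1^2+Q^{\theta+5/4}+Q^{2\theta-2+2\delta}.
\]
Since $X_1\le Q^{2-\eta}$ and $\theta<\frac{11}4$, this is
$\ls Q^{4-4\delta}$ for small $\delta$. So \eqref{eq:U} holds.

\subsection{Case (B)}

Let $V=C\|K\|^2$. Each $c$ has $O(1)$ prime factors above $Q$, so
$\sum_N|\sum_{N\mid c}K(c)|\ll\sqrt V$. It suffices to show that
$V\ls Q^{2-\delta}$. We test $K$ against itself, after removing its major
arcs.

Put $X_3=Q^{3(1-\kappa)/2}$, $t_2=Q^{2\gep}t_1$ and
$D=Q^{-A\gep}\min(C/X_3,Q^{1-\kappa})$, where $A$ is a large constant.
Fix an even $\omega_0\in C_c^\infty(\mathbb R)$ with
$\I_{[-1,1]}\le\omega_0\le1$. Let $\Pi$ act on sequences by multiplying
their Fourier transforms by
\[
\omega(x)=\sum_{q\le D}\ \sum_{(a,q)=1}\omega_0\big(C(x-a/q)/t_2\big).
\]
The arcs are disjoint, so $0\le\omega\le1$. The sequence $K'=K-\Pi K$ is
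negligible outside $c\asymp C$, it satisfies $\|K'\|\le\|K\|$, and
\be\label{eq:split}
\|K\|^2=\sum_c\overline{K'(c)}K(c)
+\int_0^1\omega(x)\Big|\sum_cK(c)e(cx)\Big|^2\d x.
\ee

If $\overline\psi$ induces $\chi$ modulo $q$, then $G_\chi$ is a linear
combination of the functions $\psi_d$ with $dr\mid q$, with coefficients
at most $d\sqrt r$ in absolute value. For $|x|\ls1/C$, Lemma \ref{lem:K}
thus bounds $\sum K(c)G_\chi(c)e(cx)$ by $\ls q+B$, or by $\ls q+B^2$ if
$\chi$ is principal. By orthogonality of characters, the integral in
\eqref{eq:split} is
\be\label{eq:major}
\ls\ C^{-1}(D^3+DB^2+B^4)\ \ls\ Q^{15/8}/C.
\ee

Next let $d\fr\ls M_2$, and put $p(c)=(c/d)^{\i t}W(c/C)$, where $W=1$
wherever $K'$ is not negligible. Then $K'_d(\psi,t)$ is the sum of $K$
against $(1-\Pi)(\psi_dp)$. Write $\psi_d=\psi'+\psi''$, where $\psi''$
collects the additive characters whose reduced denominators are at most
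$D$. The Fourier transform of $\psi_dp$ is concentrated within
$Q^\gep(1+|t|)/C$ of the fractions $a/(dr)$. By the choice of $D$, such
an interval meets the support of $\omega$ only if its center has reduced
denominator at most $D$. Therefore
\[
(1-\Pi)(\psi_dp)=\psi'p+\psi''p',
\]
where $p'$ is $p$ with its Fourier transform multiplied by
$1-\omega_0(Cx/t_2)$.

Every reduced denominator occurring in $\psi_d$ has the form $d'r$ with
$d'\mid d$. The part of $\psi_d$ with denominators dividing $d'r$ is
$(d'/d)\overline\psi(d/d')\psi_{d'}$. So $\psi'$ and $\psi''$ are linear
combinations of the $\psi_{d'}$ with coefficients $\ls d'/d$, and
$\psi'=0$ if $dr\le D$. Up to negligible errors, $p'=p$ if
$|t|>Q^\gep t_2$. Otherwise $p'$ is a superposition, of mass $\ls1$, of
functions $c^{\i t'}$ with $t_1<|t'|\ls1$. Lemma \ref{lem:K} now gives
\[
K'_d(\psi,t)\ \ls\ \sqrt\fr+\frac B{d\sqrt\fr}
+\frac{B^2}d\,\I_{\fr\ls1}\I_{d>D}.
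\]
By \eqref{eq:24} and \eqref{eq:LS},
\begin{align*}
\cT(\overline{K'})\ &\ls\ \sum_dd\Big(\frac{M_2^2}{d^2}+\frac Cd\Big)
\sum_{d\mid c}|K'(c)|^2+B^4+\frac{B^8}{D^2}\\
&\ls\ (X_3^2+C)\|K\|^2+B^4+\frac{B^8}{D^2}.
\end{align*}

Combine \eqref{eq:split}, \eqref{eq:major}, Lemma \ref{lem:II} and
\eqref{eq:sizes}. With $X=Q^\theta$ we obtain
\[
V^4\ \ls\ Q^{15/2}+(X+X_1^2)V^2+(X^{3/2}X_3^2+X^2)V
+X^2B^4+B^8\big(XX_3^2+X^2Q^{2\kappa-2}\big).
\]
Since $\theta<2+2\kappa$ and $X_1\le Q^{2-\eta}$, the coefficients of
$V^2$ and $V$ are smaller than $Q^4$ and $Q^6$ by fixed powers of $Q$.
The last three terms have exponents less than $4+8\kappa$, $5+7\kappa$
and $2+14\kappa$, each of which is at most $8$. Hence
$V\ls Q^{2-\delta}$. This completes the proof of Theorem
\ref{thm:ratios}.

\section{Random Matrix Theory: Proof of Theorems \ref{thm:main} and
\ref{thm:centered}}\label{sec:RMT}

By the argument principle and the functional equation,
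$D(f;\phi)=\hphi(0)+o(1)+P(f;\phi)$. Here the $o(1)$ does not depend on
$f$, and for small $c>0$
\[
P(f;\phi)=2\int_{(c)}\phi\Big(\frac{s'\log R}{2\pi\i}\Big)
\frac{L_f'}{L_f}(s')\d s'.
\]
Under GRH this is $\ll N^{o(1)}$. In the same way $Z_\phi(U)-\hphi(0)$ is
given by this integral, with $M$ in place of $\log R$ and
$L_U(s)=\det(1-e^{-s}U)$ in place of $L_f(s)$. The hypotheses of Theorem
\ref{thm:main} pass to subsets of the test functions. So it suffices to
compare the averages of $\prod_jP(f;\phi_j)$ with their random matrix
analogues.

For a function $F$ of $n$ numerator and $n$ denominator variables, and a
parameter $L$, put
\[
\mathcal J_L[F]=\int\cdots\int F(\bs)\prod_{j=1}^n
2\phi_j\Big(\frac{s_j'L}{2\pi\i}\Big)
\frac{\d s_j\d s_j'}{(2\pi\i)^2(s_j-s_j')^2},
\]
where $\Re s_j'=4jc$ and $s_j$ runs over the circle $|s_j-s_j'|=c$. By
Cauchy's formula,
$\mathcal J_{\log R}[\cR_f]=\gl_f(\ell)\prod_jP(f;\phi_j)$.

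To pass to harmonic weights, let $Z(s,f)=\sum_m\gl_f(m^2)m^{-s}$. By
\cite[Lemma 2.5 and (2.73)]{ILS},
$|H_k^\pm(N)|^{-1}=(2+o(1))\omega_fZ(1,f)$, with $o(1)$ independent of
$f$. By GRH for $L(s,{\rm sym}^2f)$, the series for $Z(1,f)$ may be
truncated at $Q^{\gep/2}$ with an error $O(Q^{-\gep/5})$. Thus
\be\label{eq:final}
\Big\langle\prod_jP(f;\phi_j)\Big\rangle_\pm
=(1+o(1))\sum_{m\le Q^{\gep/2}}\frac1m\,\mathcal J_{\log R}
\Big[\sum_\nu(\pm1)^\nu\cM_\nu+\cE^0\pm\cE^1\Big]+o(1),
\ee
where $\ell=m^2$ in the $m$\textsuperscript{th} term.

\subsection{The error terms}

Take $c=\gep$, and fix the differences between the variables. By the
Paley--Wiener theorem, $\prod_j\phi_j((s_j'+u)\log R/(2\pi\i))$ is a
weight of length $Q^\theta$, $\theta=\sum\sigma_j$, in the common shift
$u$. It depends on $N$ as in Remark \ref{rek:N}. Under hypothesis (a),
parts (2) and (3) of Theorem \ref{thm:ratios} show that the terms $\cE^e$
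in \eqref{eq:final} are small on average.

Suppose (b) holds and (a) does not. Then
$\frac{11}4\le\theta<\frac{20}7$ and $\sigma''<3-\frac34\theta$. So we
may choose $\kappa\in[\frac38,\frac37]$ slightly larger than
$\frac\theta2-1$, with $\sigma''\le\frac32(1-\kappa)$. We use part (2)
for $\cE^1$. For $\cE^0$ we use case (B) of part (4), with the two blocks
given by (b).

Now fix $\gep$ sufficiently small. For some $\delta>0$, the total
contribution of the $\cE^e$ is $O(Q^{-\delta})$ for all but
$O(Q^{1-\delta})$ primes in $(Q,2Q]$. Letting $Q$ run over the powers of
$2$ defines $\mathcal N$. If $\theta<2$, part (1) shows that no prime
need be excluded.

\subsection{The main terms}

By Lemma \ref{lem:E}(2) we may take $c=1/\log R$ in the main terms.
Substitute $\bs={\bf x}/\log R$, which preserves the measure. On the
contours $|\Re(x_i\pm x_j)|\ge2$ for $i\ne j$. We have
$\cX(s_i)\to e^{-x_i}$. The product $\cZ$ has $n^2$ factors above and
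$n^2$ below, so $\cZ(\bs^I)\to\cZ_0({\bf x}^I)$, where $\cZ_0$ is $\cZ$
with each $\zeta(1+s)$ replaced by $1/s$. Also
$\sum_mm^{-1}\cA_{m^2}(\bs^I)\to1$, by the properties stated after
\eqref{eq:Z}. All these functions are bounded by a fixed power of
$1+|{\bf x}|$, and the $\phi_j$ decay rapidly. By dominated convergence,
\eqref{eq:final} tends along $\mathcal N$ to
\be\label{eq:limit}
\mathcal J_1\Big[\sum_I(\pm1)^{|I|}\cZ_0({\bf x}^I)
\prod_{i\in I}e^{-x_i}\Big].
\ee

On the random matrix side we use the ratios theorem (\cite{HPZ}; see also
\cite[\S4]{CFZ}). For $\Re s_j'>0$ and $M$ large, it states that
\[
\E_{\SO(M)}\Big[\prod_{j=1}^n\frac{L_U(s_j)}{L_U(s_j')}\Big]
=\sum_I(-1)^{M|I|}\cZ_1(\bs^I)\prod_{i\in I}e^{-Ms_i},
\]
where $\cZ_1$ is $\cZ$ with each $\zeta(1+s)$ replaced by
$(1-e^{-s})^{-1}$. Apply $\mathcal J_M$ with $c=1/M$, and substitute
$\bs={\bf x}/M$. As $M\to\infty$ with $(-1)^M=\pm1$, dominated
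convergence gives the same limit \eqref{eq:limit}. This proves Theorem
\ref{thm:main}.

The $n$\textsuperscript{th} centered moment is a polynomial in the first
$n$ moments. So for Theorem \ref{thm:centered} it is enough to check (a)
or (b) with every $\sigma_j=\sigma$. If $\sigma<\frac{11}{4n}$, then (a)
holds. Otherwise $\sigma<\frac{20}{7n+4}$, and we take the largest $m$
with $m\sigma<2$. Then $m<n$ and $\sigma'\ge2-\sigma$, so
\[
3\sigma'+7\sigma''=7n\sigma-4\sigma'\le(7n+4)\sigma-8<12.
\]
This proves Theorem \ref{thm:centered}.

\section{The Order of Vanishing at the Central Point}\label{sec:van}

We deduce Corollary \ref{cor:van} by the argument of \cite[\S1]{ILS}. For
$n=1$ the right side of \eqref{eq:main} is
$\hphi(0)+\frac12\int_{-1}^1\hphi$ in the even case, and
$\hphi(0)-\frac12\int_{-1}^1\hphi+\phi(0)$ in the odd case. For
\[
\phi(x)=\Big(\frac{\sin\pi\sigma x}{\pi\sigma x}\Big)^2,\qquad
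\sigma=\frac{11}4,
\]
these equal $\frac2\sigma-\frac1{2\sigma^2}=\frac{80}{121}$ and
$1+\frac1{2\sigma^2}=1+\frac8{121}$. We can come within $\eta$ of both
values with a non-negative Schwartz function that has $\phi(0)=1$ and
slightly smaller Fourier support. For such a function, $D(f;\phi)$ is at
least the order of vanishing of $L(s,f)$ at $\frac12$.

An even form that vanishes at $\frac12$ has order at least $2$, and an
odd form whose derivative vanishes there has order at least $3$. So for
large $N\in\mathcal N$ these forms make up proportions at most
$\frac{40}{121}+\eta$ and $\frac4{121}+\eta$ of their families. This
proves the corollary.

\end{document}
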